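\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Proj}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sU}{\mathsf U}
\newcommand{\sI}{\mathsf I}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Thom polynomials in $\A$-classification]{Thom polynomials in $\A$-classification: infinite series of unstable germs from the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the Thom polynomial of any $\A$-invariant hypersurface in a Morin stratum of map-germs $(\C^2,0)\to(\C^n,0)$. It yields closed expressions for three infinite series of unstable types, one of which starts with the elder butterfly. For families of corank at most one we also obtain all of Mond's $S_k$ and $C_k$. Finally, we extend the tables of Sasajima and Ohmoto for $n=2,3$ to all simple germs of codimension at most six, and correct two entries.
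\end{abstract}

\maketitle

\section{Introduction}

This paper is about the characteristic classes attached to the $\A$-classification of holomorphic map-germs $(\C^2,0)\to(\C^n,0)$, that is, the classification up to coordinate changes in source and target. In a generic family of germs, the locus of a type $\eta$ is dual to the \emph{Thom polynomial} $Tp_\A(\eta)$. This is a polynomial in the Chern classes $c_i$ of the source and $c_j'$ of the target.

For stable types there is a large theory \cite{Rim,Kaz,FR,BS}; see the survey \cite{Oh}. For unstable types, Sasajima and Ohmoto \cite{SO} used Rim\'anyi's restriction method to reach codimension $4$ for $n=2$ and codimension $5$ for $n=3$. Moduli and non-quasi-homogeneous normal forms stop the method there, and they single out the elder butterfly $(x,xy+y^5)$ as a hard case. Pissolato \cite{Pi} treats parametrized curves by the same method, again in bounded codimension.

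Our first results hold in unbounded codimension. Theorem \ref{hyp} gives the Thom polynomial of every invariant hypersurface in every Morin stratum $A_{l-1}$, for every $n$. Theorem \ref{series} evaluates it for three series. For instance, with $\bar c_1=c_1'-c_1$,
\begin{equation}\label{elder}
Tp_\A(\text{elder butterfly})=2(\bar c_1-c_1)Tp(A_4)+2Tp(A_5)-2Tp(I_{2,3}).
\end{equation}
Theorem \ref{SC} gives $S_k$ and $C_k$ for all $k$ in families without corank two germs, such as projections of immersed surfaces along lines.

Theorem \ref{six} carries the tables of \cite{SO} for these dimensions to all simple germs of codimension $\le6$. It also covers the moduli strata in Rieger's list. Two entries of \cite{SO} turn out to need correction, and so does one enumerative formula (\S5).

For the series we integrate over the punctual Hilbert scheme, as is done for contact classes in \cite{FR,BS}. The additional step is to compute the order of the equation of an unstable type along each boundary divisor. For the tables we use a linear resolution, and we prove each vanishing condition before imposing it.

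We do not obtain a formula for all simple germs. Such a formula would contain, through the series $(x,y^3+x^ky)$, the Thom polynomials of all plane curve singularities $A_{k-1}$, for which we know no closed expression. Germs $(\C^3,0)\to(\C^3,0)$ are not considered.

\section{Thom polynomials in $\A$-classification}

\subsection{Universal classes}
Let $J(2,n)$ be the space of jets of sufficiently high order. For an orbit or an irreducible family of orbits $\eta$, the polynomial $Tp_\A(\eta)$ is the $GL_2\times GL_n$-equivariant class of $\overline\eta$. Codimension is measured in $J(2,n)$. Let $u,v$ be the Chern roots of the source $E$, and $w_1,\dots,w_n$ those of the target $F$. We write $g_{ij}$ for the coefficient of $x^iy^j$ in a function $g$. In the $k$-th component of a jet, this coefficient has weight $w_k-iu-jv$.

The space $W$ of jets with first component $x$ is transverse to the orbits and meets all orbits of corank $\le1$. Write $P|_W$ for the substitution $w_1=u$. Then $Tp_\A(\eta)|_W$ is the class of $\overline\eta\cap W$. It determines $Tp_\A(\eta)$ modulo
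$$e=\prod_k(w_k-u)(w_k-v),$$
a class which vanishes for families without corank two germs. The closure $\overline{A_{l-1}}$ meets $W$ in the space $W_l$ of jets whose components lie in the ideal $(x,y^l)$.

Our formulae use the following explicit polynomials. For a partition $\lambda$ of $l$, put
$$e_\lambda=\prod_k\ \prod_{\substack{j\ge0,\ 0\le i<\lambda_{j+1}\\ (i,j)\ne(0,0)}}(w_k-iu-jv).$$
Expand the power sums in the integral Jack polynomials with parameter $-u/v$, say $p_\mu=\sum_\lambda\kappa_{\mu\lambda}J_\lambda$. If $\mu$ has $\ell(\mu)$ parts, set
$$T_\mu=v^{\ell(\mu)-l}\sum_\lambda\kappa_{\mu\lambda}e_\lambda .$$
Throughout, $(a,b)$ runs over the pairs with $a+b=l$ and $2\le a\le b$. Put $\sA_l=T_{(l)}$, and define $\sU_l$ and $\sI_{a,b}$ by the triangular system
\begin{equation}\label{tri}
T_{(l-i,i)}=\sU_l+\sum_{a>i}(a-i)\,\sI_{a,b}\qquad(1\le i\le l/2).
\end{equation}
By Lemma \ref{hilb} below, $\sA_l$ and $\sI_{a,b}$ are the stable Thom polynomials of $A_{l-1}$ and $I_{a,b}$ for a two-dimensional source.

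\subsection{$\A$-types and main results}
Let $N(x,y)$ be the polynomial without mixed monomials such that $N(t,1/t)=(t-1)^l/t^b$. The \emph{test germ} for $(a,b)$ is $(X,g_2,\dots,g_n)\in W_l$, in source coordinates $X,Y$, where
\begin{equation}\label{test}
g_k=\tau^l r_k\,X+\tau^{ab}r_k'\,N\Big(\frac{1+X}{1+Y},\,1+Y\Big).
\end{equation}
Here $\tau$ is a parameter, and $r_k,r_k'$ are general polynomials in $x=\tau^b(1+X)/(1+Y)$ and $y=\tau^a(1+Y)$.

\begin{thm}\label{hyp}
Let $n,l\ge2$, and let $D\subset\overline{A_{l-1}}$ be an irreducible $\A$-invariant hypersurface meeting $W$. Let $\Phi$ be its reduced equation in $W_l$, of weight $\alpha\bar c_1+\beta c_1+\gamma u$. Let $o_a$ be the order in $\tau$ of $\Phi$ at the test germ. Then
$$Tp_\A(D)=(\alpha\bar c_1+\beta c_1)\sA_l+\gamma\sU_l-\sum(o_a+l\beta+b\gamma)\,\sI_{a,b}.$$
\end{thm}

We apply this to three series.
\begin{itemize}
\item $G^{(l)}$, $l\ge3$, consists of the germs $(x,g)\in W_l$ with $g_{11}=0$, that is, with singular critical set. It starts with lips, gulls and Rieger's types $12$ and $15$.
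\item $E^{(l)}$, $l\ge5$, consists of the germs equivalent to $(x,xy+y^l+O(y^{l+3}))$. It starts with the elder butterfly (type $7$) and type $9$.
\item $P^{(l)}$, $l\ge2$, consists of the germs $(x,p,q)\in W_l$ with $p_{11}q_{0l}=p_{0l}q_{11}$. It starts with Mond's $S_1$ and $P_3$.
\end{itemize}

\begin{thm}\label{series}
Put $\delta=\sI_{2,3}$ if $l=5$, and $\delta=0$ otherwise. Then
\begin{align*}
Tp_\A(G^{(l)})&=\bar c_1\sA_l-\sU_l-2\sum a\,\sI_{a,b}+\delta,\\
Tp_\A(E^{(l)})&=2\Big((2\bar c_1-lc_1)\sA_l+(l-1)\sU_l+\sum a(a-2)\,\sI_{a,b}+\delta\Big),\\
Tp_\A(P^{(l)})&=(\bar c_1-lc_1)\sA_l+(l-1)\sU_l+\sum a(a-2)\,\sI_{a,b}.
\end{align*}
\end{thm}

Mond's simple germs $(\C^2,0)\to(\C^3,0)$ other than the immersion and the crosscap are \cite{Mo}
\begin{gather*}
S_k:(x,y^2,y^3+x^{k+1}y),\quad B_k:(x,y^2,x^2y+y^{2k+1}),\quad F_4:(x,y^2,x^3y+y^5),\\
C_k:(x,y^2,xy^3+x^ky),\quad H_k:(x,y^3,xy+y^{3k-1}).
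\end{gather*}
The codimension is the index plus two. Put $\omega_j=(w_2-jv)(w_3-jv)$. Let $\sA',\sU',\sI'$ be the classes of \S2.1 for the two target roots $w_2-v$ and $w_3-v$.

\begin{thm}\label{SC}
For all $k\ge1$ and $k\ge3$ respectively,
\begin{align*}
Tp_\A(S_k)|_W&=\omega_1\sA'_{k+1},\\
Tp_\A(C_k)|_W&=\omega_1\Big((w_2+w_3-3v)\sA'_k-2\sU'_k-2\sum_{a+b=k}a\,\sI'_{a,b}+2\sI'_{2,k-2}\Big).
\end{align*}
For $k=3$ the terms in $\sI'$ are absent.
\end{thm}

For the tables we need three more pieces of notation. First, consider functions with values in a line bundle of class $L$, on a surface with Chern classes $k_1,k_2$. Inside the locus where the $1$-jet vanishes, the singularity $A_j$ has the well-known class $\Theta_j$ (see \cite{Kaz}), where
\begin{gather*}
\Theta_2=2(L-k_1),\qquad \Theta_3=(L-k_1)(5L-6k_1),\\
\Theta_4=4(L-k_1)(3L^2-8Lk_1+6k_1^2-3k_2).
\end{gather*}
Second, let $\Sym$ be the sum of the $2n$ terms obtained by exchanging $u,v$ and permuting the $w_k$ cyclically. Put $[ij]=w_n-iu-jv$ and
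$$\langle\pi\rangle=\Sym\Big(\pi\,\frac{[10][01][02][11][03]}{u-v}\prod_{k<n}\frac{w_k-v}{w_n-w_k}\Big).$$
Third, for $n=3$ and a polynomial $P(u,v,w_2,w_3)$ of degree six, put
$$\tilde P=\Sym\Big(P\,\frac{(w_1-v)(w_2-u)(w_3-u)}{(u-v)(w_2-w_1)(w_3-w_1)}\Big),\qquad \Lambda(P)=\tilde P-\tilde P(1,1;2,2,2)\,e.$$

\begin{thm}\label{six}
{\rm(1)} For the types in Table \ref{tab}, $Tp_\A(\eta)=\langle\pi_\eta\rangle$. For $4_k:(x,y^3+x^ky)$ with $k=3,4,5$,
$$Tp_\A(4_k)=\bar c_1(\bar c_1-u)(\bar c_1-v)\,\Theta_{k-1},\qquad L=\bar c_1,\ k_i=c_i.$$

{\rm(2)} For $\eta=S_4,C_4$ we have $Tp_\A(\eta)=\Lambda(Tp_\A(\eta)|_W)$. Moreover, with $\chi=c_1'-2u-5v$,
\begin{gather*}
Tp_\A(B_4)=\langle\chi(6\chi-w_3+v)\rangle,\qquad Tp_\A(F_4)=(c_1'-3c_1)\langle\chi\rangle,\\
Tp_\A(H_4)=\Lambda\big(\omega_1\omega_2(d_1^2+d_2-2\omega_3)\big),
\end{gather*}
where
$$1+d_1+d_2+\cdots=\frac{\prod_{k=2,3}(1+w_k-v)(1+w_k-2v)}{(1+u)(1+v)(1+2v)(1+3v)}.$$
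\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|l|l|}\hline
$\eta$&codim&Normal form&$\pi_\eta$\\ \hline\hline
$11_5$&4&$(x,xy^2+y^4+y^5)$&$1$\\ \hline
$12$&5&$(x,xy^2+y^5+y^6)$&$2\epsilon+[04]$\\
$16$&5&$(x,x^2y+y^4+y^5)$&$\epsilon+[12]$\\
$11_7$&5&$(x,xy^2+y^4+y^7)$&$2\pi_{16}+[05]$\\
$I_{2,2}^{2,1}$&5&$(y^2+x^3,x^2+y^5)$&$\epsilon$\\ \hline
$13$&6&$(x,xy^2+y^5+y^9)$&$\pi_{12}(2\epsilon+[12]+[06])+\epsilon[20]$\\
$15$&6&$(x,xy^2+y^6+y^7+\alpha y^9)$&$\pi_{12}(\epsilon+[05])+\epsilon[20]$\\
$17$&6&$(x,x^2y+y^4)$&$2\pi_{16}(\epsilon+[13])$\\
$18$&6&$(x,x^2y+xy^3+\alpha y^5+y^6+\beta y^7)$&$\pi_{16}(\epsilon+[04])-\epsilon\sigma$\\
$19$&6&$(x,x^3y+\alpha x^2y^2+y^4+x^3y^2)$&$\pi_{16}(\epsilon+[21])-\epsilon[20]$\\
$11_9$&6&$(x,xy^2+y^4+y^9)$&$[07]\pi_{11_7}+4\pi_{18}+3\pi_{19}+3\epsilon\sigma$\\
$I_{2,2}^{3,1}$&6&$(y^2+x^3,x^2+y^7)$&$\epsilon(\pi_{11_7}-\sigma)$\\
$I_{2,2}^{2,2}$&6&$(y^2+x^5,x^2+y^5)$&$\frac12\epsilon(4w_1+w_2-5u-6v)$\\ \hline
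\end{tabular}\vspace{6pt}
\caption{Germs $\C^2\to\C^2$, with $\epsilon=w_1-u$ and $\sigma=w_1-2v$. A type with moduli stands for the whole stratum.}\label{tab}
\end{table}

Together with Theorem \ref{series}, part (1) covers the lists of Rieger and Rieger--Ruas \cite{Ri,RR} through codimension six. The remaining types there are dense in contact orbits, so they have stable Thom polynomials.

\begin{rem}\label{corr}
Let $\mathrm{Go}$ and $\mathrm{Gu}$ be the polynomials printed for the goose $4_3$ and the gulls $11_5$ in the arXiv version of \cite{SO}. Expanding Theorem \ref{six} gives
$$Tp_\A(4_3)=\mathrm{Go}+\mathrm{Gu},\qquad Tp_\A(11_5)=\mathrm{Gu}-2\,Tp(I_{2,2}).$$
Indeed, $\mathrm{Go}$ equals $-6$ at the weights $(2,1;2,4)$ of $(x,xy^2+y^4)$, although this germ has a Morse Jacobian and so is not a limit of geese. The germ $(y^2,x^2)$ is a limit of gulls, and the value of $Tp_\A(11_5)$ at $(1,1;2,2)$ is $-2$, whereas $\mathrm{Gu}$ vanishes there.
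\end{rem}

\section{Infinite series}

\subsection{Divisors on the punctual Hilbert scheme}
Let $Z_l\subset\Hilb^l(\C^2)$ be the variety of ideals supported at $0$. By \cite{Br,Ia}, it is irreducible of dimension $l-1$. Moreover, the ideals with a given Hilbert function form an irreducible variety of dimension $l-\sum m_j(m_j+1)/2$, where the $m_j$ are the drops of that function.

A stratum of codimension one therefore has Hilbert function $(1,2,\dots,2,1,\dots,1)$. Its general member contains a nodal curve, which we may take to be $xy=0$. Hence the divisors outside the curvilinear locus are the orbit closures $Z_{a,b}$ of the ideals
$$I_{a,b}=(xy,\ x^a+(-1)^ly^b).$$
The tangent line $\ell\subset E$ of a curvilinear scheme extends to the normalization of $Z_l$ outside codimension two. Let $\mathsf u$ be the divisor class on $Z_l$ obtained by pushing forward $c_1(E/\ell)$.

Let $M_l\to Z_l$ be the vector bundle of pairs $(I,f)$ such that all components of $f$ lie in $I$. It maps properly onto $\overline{A_{l-1}}$, and isomorphically over the corank one locus. For an equivariant class $z$ on $Z_l$, let $\int z$ be the image in $J(2,n)$ of its pullback to $M_l$. This is the integral over $z$ of the Euler class of $F\otimes((\mathcal O/I)/\C)$. At the monomial ideal $I_\lambda$, that Euler class is $e_\lambda$.

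\begin{lem}\label{hilb}
We have $\int[Z_l]=\sA_l$, $\int\mathsf u=\sU_l$ and $\int[Z_{a,b}]=\sI_{a,b}$.
\end{lem}

\begin{proof}
Let $\Gamma_\mu$ be the closure of the space of schemes with ordered support points of lengths $\mu_1,\mu_2,\dots$. Requiring all support points to be $0$ defines the Nakajima class $\mathfrak q_\mu$ on $Z_l$. Its image in $\Hilb^l(\C^2)$ is $(uv)^{\ell(\mu)}[\Gamma_\mu]$.

By \cite{Na,LQW}, in the normalization of \cite[\S2.2]{OP}, the class of the point $I_\lambda$ is obtained from $J_\lambda$ by replacing $p_\mu$ with $v^{l-\ell(\mu)}\mathfrak q_\mu$. Thus $\int\mathfrak q_\mu=T_\mu$. Since $\mathfrak q_{(l)}=[Z_l]$, by \eqref{tri} it remains to prove
\begin{equation}\label{nak}
\mathfrak q_{(j,i)}=\mathsf u+\sum_{a>i}(a-i)[Z_{a,b}]\qquad(i+j=l,\ i\le j).
\end{equation}

The curvilinear locus is an affine bundle over $\Proj^1$, so a $GL_2$-equivariant divisor class on it is determined by its weight at $(x,y^l)$. Nearby ideals have the form $(x-\phi(y),\psi(y))$. There $\Gamma_{(l)}$ is parametrized by $\phi$ and one root of $\psi$, and $\Gamma_{(j,i)}$ by $\phi$ and two roots. So $\mathfrak q_{(j,i)}$ has weight $uv/v=u$, and $\mathfrak q_{(j,i)}-\mathsf u$ is a combination of the $[Z_{a,b}]$.

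To find the coefficients, restrict to the point $I_{a,b}$, which is fixed for the weights $(u,v)=(b,a)$. A transverse slice to the translates of its orbit is the miniversal family
$$xy=c,\qquad x^a+(-1)^ly^b+(\text{lower powers of $x$ and of $y$})=0.$$
We compute equivariant multiplicities in this slice, that is, classes divided by its Euler class. For $c\ne0$, the $x$-coordinates of the $l$ points have product $c^b$. The intersections of $\Gamma_{(l)}$ and $\Gamma_{(j,i)}$ with $c=0$ have dimensions $0$ and at most $1$, so they contain no component.

In terms of the support $(\xi,\xi')$, the variety $\Gamma_{(l)}$ is the curve
\begin{equation}\label{curve}
\xi^a=\xi'^{\,b},
\end{equation}
whose equivariant multiplicity is $1$. Hence $[Z_l]$ and $[Z_{a,b}]$ have the same nonzero restriction. The restriction of $\mathsf u$ is $b$ times this, because $E/\ell$ has weight $b$ in the limit.

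In terms of the supports $(\xi,\xi')$ and $(\eta,\eta')$, the variety $\Gamma_{(j,i)}$ is the divisor $\xi^i\eta^j/c^b=1$ on the cone $\xi\xi'=\eta\eta'=c$. The function $\xi^i\eta^j/c^b$ has weight zero, so we may use its zero divisor instead. This is
$$a\,\{\xi=\eta=0\}+\max(a-i,0)\,\{\eta=\xi'=0\}.$$
The two planes have equivariant multiplicities $1/a^2$ and $1/ab$. Therefore $\mathfrak q_{(j,i)}$ restricts to $b+\max(a-i,0)$ times $[Z_{a,b}]$, which proves \eqref{nak}.
\end{proof}

\subsection{Hypersurfaces in Morin strata}

\begin{proof}[Proof of Theorem \ref{hyp}]
The corank one part of $M_l$ is a vector bundle over the curvilinear locus with a subset of codimension $n\ge2$ removed. Its equivariant Picard group is thus generated by $\det E$, $\det F$ and $E/\ell$. So $D$ is the divisor of an invariant section $s$ of
$$(\det F\otimes\det E^*)^{\alpha}\otimes(\det E)^{\beta}\otimes(E/\ell)^{\gamma},$$
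and $s$ restricts to $\Phi$ on $W_l$. By Lemma \ref{hilb}, it suffices to show that the divisor of $s$ has multiplicity $o_a+l\beta+b\gamma$ over $Z_{a,b}$.

By the Morse lemma, a general point over $Z_{a,b}$ is equivalent to one with $I=I_{a,b}$ and $f_1=xy$. Put
\begin{equation}\label{path}
z=xy-\tau^l,\qquad z'=\tau^{ab}N(x/\tau^b,y/\tau^a).
\end{equation}
The germs at $(\tau^b,\tau^a)$ with $f_1=z$ and $f_k=r_kz+r_k'z'$ form a path in $M_l$ through that point. The transverse curve \eqref{curve} has $d=\gcd(a,b)$ branches, which the stabilizer of $I_{a,b}$ permutes transitively. The path covers one branch $d$ times. Hence the required multiplicity is the order of $s$ along the path.

In the coordinates $X,Y$ we have $f_1=\tau^lX$, and dividing $f_1$ by $\tau^l$ gives the test germ. The resulting frames of $\det E$, $\det F$ and $E/\ell$ are $\tau^l$, $\tau^l$ and $\tau^b$ times frames that are regular at $\tau=0$. So the order of $s$ is $o_a+l\beta+b\gamma$.
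\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
We first find the equation of $E^{(l)}$. Give $x$ degree $l-1$ and $y$ degree $1$, and assume $g_{11}g_{0l}\ne0$. Up to degree $l+2$ and up to a function of $x$, we can write $g=xA(y)+B(y)$ with $A(0)=0$. Take $A/g_{11}$ as the new $y$, so that $B=b_0y^l+b_1y^{l+1}+b_2y^{l+2}+\cdots$.

To this order, the graph of $B$ is the dual curve of the discriminant. Since $l\ge5$, a target coordinate change preserving the tangent line acts on $b_0,b_1,b_2$ only through its linear part. So it acts by scalings and by $B(y)\mapsto(1+cy)B(y/(1+cy))$. The latter can remove $b_1$ and preserves $2(l-1)b_0b_2-lb_1^2$. (For $l\le7$ this invariant is in \cite{Kab}, where the case $l=5$ is credited to Gaffney.) Multiplying it by $g_{11}^2$ gives
\begin{align*}
\Phi={}&g_{11}^2\big(2(l-1)g_{0l}g_{0,l+2}-lg_{0,l+1}^2\big)+2g_{11}g_{12}g_{0l}g_{0,l+1}\\
&+lg_{0l}^2\big((2l-3)g_{12}^2-2(l-1)g_{11}g_{13}\big).
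\end{align*}
This is irreducible, because it is linear in $g_{0,l+2}$ and divisible by neither $g_{11}$ nor $g_{0l}$.

The equations of $G^{(l)}$, $E^{(l)}$ and $P^{(l)}$ thus have
$$(\alpha,\beta,\gamma)=(1,0,-1),\quad(4,-2l,2l-2),\quad(1,-l,l-1).$$
Write $g_k=B_k(Y)+XA_k(Y)+O(X^2)$ in \eqref{test}, and discard $A_k(0)$. The leading term of $B_k$ is $\tau^{ab}r_k'(0)(-Y)^l(1+Y)^{-a}$.

If $l\ge6$, then $ab\ge l+a$. So $A_k$ has order $l+a$, and its leading coefficient is $\partial_yr_k(0)Y$ plus terms independent of $\partial_yr_k(0)$. For $A=Y$ and $B=Y^l(1+Y)^{-a}$ we have $\Phi=a(b-1)\ne0$. Since $r_k$ is general,
$$o_a=l+a\ \text{ for }G^{(l)},\qquad o_a=2(ab+l+a)\ \text{ for }E^{(l)}.$$

If $l=4$, then $\partial_XN|_{X=0}=-2+O(Y^2)$, so $o_2=l+a$ still holds for $G^{(4)}$. If $l=5$, the leading terms of $A_2$ and $B_2$ both have order $6$. They are proportional to $Y+Y^2-3Y^3+\cdots$ and $Y^5(1-2Y+3Y^2+\cdots)$, where $\Phi=155$. So $o_2=6$ for $G^{(5)}$ and $o_2=24$ for $E^{(5)}$. This accounts for $\delta$.

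For $P^{(l)}$, a linear change in the target makes $r_3'(0)=0$. Then $A_2,B_2,A_3,B_3$ have orders at least $l,\ ab,\ l+a,\ ab+a$. The coefficient of $\tau^{ab+l+a}$ in the equation depends on $\partial_yr_3(0)$, so $o_a=ab+l+a$. Theorem \ref{hyp} now gives the three formulae.
\end{proof}

Applying Theorem \ref{hyp} to $g_{05}$ gives $Tp(A_5)=(\bar c_1-4c_1)\sA_5+4\sU_5+2\sI_{2,3}$. Eliminating $\sU_5$ from the formula for $E^{(5)}$ yields \eqref{elder}.

\subsection{The series $S_k$ and $C_k$}
We call a germ a \emph{fold} if it is equivalent to some $(x,y^2,yh(x,y^2))$. Its $\A$-type is determined by the contact type of $h(x,t)$ relative to the boundary $t=0$ \cite{Mo}.

\begin{proof}[Proof of Theorem \ref{SC}]
For $(x,p,q)\in W$ put $\phi=(p_y,q_y)$. This is an arbitrary jet with target roots $w_2-v$ and $w_3-v$, and the condition $\phi(0)=0$ has class $\omega_1$. The germ is then a fold exactly when $\phi_y(0)\ne0$, and in that case the multiplicity of $\phi$ is the order of $h(x,0)$. Hence $S_k$ is dense in the irreducible locus where $\phi$ has multiplicity $\ge k+1$. This gives the first formula.

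Now let $\phi$ range over $M_k$, and consider $\Psi=\det(\phi_y,\phi_{yy})(0)$, of weight $w_2+w_3-5v$. On folds, $\Psi$ is a unit times $h_t(0)$, so it cuts out $\overline{C_k}$ with multiplicity one. The divisors of non-folds lie over the $Z_{a,b}$ and over the divisor where $\ell$ is the $y$-axis.

The last divisor has class $\mathsf u-v[Z_k]$. Near its general point, $\phi=(x-\theta y-\cdots)r+y^kr'$ with vector-valued $r,r'$. So $\Psi=2\theta^2\det(r,r_y)(0)$ vanishes there to order two.

Over $Z_{a,b}$, take $\phi=zr+z'r'$ with $z,z'$ as in \eqref{path} for $l=k$, written in general source coordinates. At the base point $dz'=\mu\,dz$, where $\mu=O(\tau^{ab-k})$. On the line $x=\text{const}$ through that point, in a centred coordinate $y$,
$$z=\theta y+O(y^2),\qquad z'-\mu z=\kappa y^2+O(y^3).$$
Here $\theta$ has order $a$ in $\tau$, and $\kappa$ has order at least $(a-2)b$. If $a=2$, then $\kappa$ has order zero, since $z$ and $z'$ have independent quadratic parts at $\tau=0$. With $\tilde r=r+\mu r'$ we get
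$$\tfrac12\Psi=\theta\kappa\det(\tilde r,r')+\theta^2\det(\tilde r,\tilde r_y).$$
This has order $2$ for $a=2$ and order $2a$ for $a\ge3$. Subtracting these divisors and applying Lemma \ref{hilb} gives the second formula.
\end{proof}

\section{Germs of codimension at most six}

Let $V\subset J(2,n)$ be the linear space given by $f_1,\dots,f_{n-1}\in(x,y^2)$ and $f_n\in(x,y^2)^2$. It is preserved by the subgroup of $\A$ that fixes the tangent line $x=0$ in the source and the last coordinate hyperplane in the tangent space of the target. Its translates form a vector bundle over $\Proj^1\times\Proj^{n-1}$. By localization, an invariant subvariety of $V$ of class $\pi$ pushes forward to $\langle\pi\rangle$.

For the types in Table \ref{tab} and for $B_4,F_4$, the line and the hyperplane are determined by the germ. The one exception is $I_{2,2}^{2,2}$, which has two choices; this explains its factor $\frac12$.

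The class of a subvariety vanishes at the weights of any fixed point that lies outside it \cite{Rim}. We detect such points with the following standard scaling argument.

\begin{lem}\label{scale}
Let $\C^*$ act linearly on $V$, and let $V_+$ be the sum of the positive weight spaces. Let $X$ be an irreducible invariant closed subvariety whose projection to $V_+$ is nonzero. If $X$ contains a fixed point $f_0$, it contains $f_0+f_+$ for some nonzero $f_+\in V_+$.
\end{lem}

\begin{proof}
Take points of $X$ that tend to $f_0$ and have nonzero $V_+$-component. Rescale them so that this component is a unit vector. The components of negative weight tend to zero, so a subsequence converges to a point of the required form.
\end{proof}

\subsection{Plane-to-plane germs}
We prove Theorem \ref{six}(1).

\emph{The types $4_k$.} On germs of corank $\le1$, the map $f\mapsto\det df$ is a submersion, and $4_k$ is dense in the preimage of the closure of $A_{k-1}$. It remains to exclude components of corank two. The contact orbits of corank two and codimension $\le6$ are $I_{2,2},I_{2,3},I_{2,4},I_{3,3}$, of codimensions $4,5,6,6$. Their members can be written $(xy,g)$, with Jacobian $yg_y-xg_x$. This Jacobian has type $A_1$ throughout the first orbit and $A_2$ throughout the second. It has type $A_3$ and $D_4$ at general points of the other two. So no such component has codimension $\le k+1$ when $k\le5$.

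\emph{Equations.} A germ $(p,q)\in V$ with $p_{10}\ne0$ takes the form $(x,g)$ when $p$ is used as the coordinate $x$; we discard $g(x,0)$. Then
\begin{equation}\label{gg}
p_{10}^2g_{04}=p_{10}^2q_{04}-p_{10}p_{02}q_{12}+p_{02}^2q_{20},\qquad p_{10}^2g_{12}=p_{10}q_{12}-2p_{02}q_{20}.
\end{equation}
By the recognition criteria of \cite{Kab}, the types are dense in the following loci:
\begin{gather*}
12:\ g_{04}=0,\qquad 15:\ g_{04}=g_{05}=0,\qquad 13:\ g_{04}=\Phi_{13}=0,\\
16:\ g_{12}=0,\qquad 18:\ g_{12}=g_{04}=0,\qquad 19:\ g_{12}=g_{21}=0,\\
17:\ g_{12}=\Phi_{17}=0,\qquad 11_7:\ \psi_5=0,\qquad 11_9:\ \psi_5=\psi_7=0.
\end{gather*}
In the last two cases $g_{12}g_{04}\neq0$. With $\rho=2g_{04}/g_{12}$ and $\nu=(2\rho g_{21}-g_{13})/(2g_{12})$,
\begin{align*}
\Phi_{13}&=2g_{12}g_{06}-5g_{13}g_{05},\qquad \Phi_{17}=8g_{04}g_{22}-2g_{21}g_{05}-3g_{13}^2,\\
\psi_5&=g_{05}-\rho g_{13}+\rho^2g_{21},\\
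\psi_7&=g_{07}-\rho g_{15}+\rho^2g_{23}-\rho^3g_{31}+\nu(6g_{06}-4\rho g_{14}+2\rho^2g_{22})+2\rho\nu^2(3g_{13}-4\rho g_{21}).
\end{align*}
In \cite{Kab} these four conditions are given for normalized jets. To obtain them in general, expand the critical value of $g(x,\cdot)$ along the singular branch of the discriminant. Up to units, they are the coefficients of $x^2$, $x^{10/3}$, $x^{5/2}$ and $x^{7/2}$. On the respective strata, the vanishing of these coefficients is unaffected by coordinate changes.

\emph{Types $12$, $16$ and $11_7$.} The right sides of \eqref{gg} are irreducible, and their weights are $\pi_{12}$ and $\pi_{16}$. For $11_7$, give $x$ degree $2$ and write $p=L+yM+\cdots$ and $q=Q+yR+\cdots$. Here $L,M$ are linear forms and $Q,R$ are quadratic forms in $(x,y^2)$. The degree five part of $g$ is $y(R-MQ_x/p_{10})$. The critical branch has $(x:y^2)=\zeta$, where
$$\zeta=(p_{02}q_{12}-2p_{10}q_{04},\ p_{10}q_{12}-2p_{02}q_{20}).$$
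Hence the equation of $11_7$ is
$$\Xi=R(\zeta)-(q_{12}^2-4q_{20}q_{04})M(\zeta).$$
It is linear in $R,M$ with coprime coefficients, so it is irreducible. Its weight is $\pi_{11_7}$.

\emph{Corank two types.} A transverse slice in $V$ to the orbit of $(y^2,x^2)$ is
\begin{equation}\label{slice}
(y^2+p_{10}x+p_{30}x^3+\cdots,\ x^2+q_{05}y^5+q_{07}y^7+\cdots),
\end{equation}
where only odd powers are added. So $I_{2,2}^{2,1}$ is dense in the hyperplane $p_{10}=0$, and the other two types are hypersurfaces in that hyperplane. The equation of $I_{2,2}^{3,1}$ is $\Xi/p_{02}$.

The second member of the pencil spanned by $p,q$ with degenerate quadratic part is $4p_{02}q_{20}\,p+(p_{11}^2-4p_{20}p_{02})\,q$. Evaluate its cubic part on the kernel vector $(2p_{02},-p_{11})$ and divide by $p_{02}$. This is the equation of $I_{2,2}^{2,2}$. Both equations are irreducible for the same reason as $\Xi$, and their weights give the entries of the table.

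\emph{Types $13,15,17,18,19$ and $11_9$.} These have codimension two in $V$. A quadratic form in $(u,v;w_1,w_2)$ is determined by
\begin{enumerate}
\item[(i)] its restriction to $\epsilon=0$;
\item[(ii)] its restriction to $\sigma=[20]=0$;
\item[(iii)] its values at $(2,1;3,4)$ and $(1,1;2,3)$.
\end{enumerate}
Indeed, a form that vanishes in (i) and (ii) is a combination of $\epsilon\sigma$ and $\epsilon[20]$. This pair takes the values $(1,0)$ and $(0,1)$ at the two points of (iii).

(i) For the first five types, the class is the product of the weights of the two equations. For $11_9$, resolve $11_7$ by adjoining $\rho\in\Proj^1$, which gives a vector bundle over $\Proj^1$. The complement of $g_{12}g_{04}\neq0$ in it consists of three divisors. The function $\psi_7$, of weight $[07]$, behaves as follows.
\begin{itemize}
\item Along $\rho=0$ it has neither a zero nor a pole.
\item Along $g_{12}=g_{04}=0$, which covers type $18$ twice, it has a double pole.
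\item Along $\rho=\infty$, which covers type $19$ once, it has a triple pole. Here $\rho g_{21}$ is bounded and $\nu=O(\rho)$.
\end{itemize}
So the class of $11_9$ restricts to $[07]\pi_{11_7}+4\pi_{18}+3\pi_{19}$.

(ii) These are the weights of $(y^2,x^2)$. This germ has multiplicity $4$ and a Morse Jacobian, so it lies outside the closures of the first five types. In \eqref{slice}, the closure of $11_9$ is $q_{05}=q_{07}=0$, of class $[05][07]$.

(iii) We claim that all six classes vanish at both points. By Lemma \ref{scale}, it suffices to show that the six closures contain no member of the families
$$(xy+sx+ty^2,\ x^2+2xy^2+\tfrac12y^4),\qquad (y^2+sx,\ xy^2+x^2y+tx^2)$$
with $(s,t)\ne(0,0)$. On these families $\Xi=2s-4t$ and $\Xi=1$ respectively. For $s=0$ the germs have multiplicity $4$, a Morse Jacobian and $\Xi\ne0$. So we may take $s=1$.

In the first family, $g=\xi^2+2\xi y^2+\frac12y^4$ with $\xi=(x-ty^2)/(1+y)$. Thus
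\begin{gather*}
g_{04}=t^2-2t+\tfrac12,\quad g_{12}=2-2t,\quad g_{21}=-2,\\
g_{05}=tg_{12},\quad \Phi_{13}=t(6-14t)g_{12}.
\end{gather*}
The roots of $g_{04}$ are irrational. Also $\Phi_{17}=-24$ at $t=1$, and $\psi_7=2$ at $t=\frac12$. In the second family,
$$g_{04}=t-1,\quad g_{12}=1-2t,\quad g_{05}=g_{21}=1,\quad\Phi_{13}=10,\quad\Phi_{17}=-14.$$
None of the six pairs of equations has a solution, which proves the claim.

Substitution shows that the entries of Table \ref{tab} have the values found in (i)--(iii). \qed

\subsection{Germs from the plane to $3$-space}
We prove Theorem \ref{six}(2), using double and triple point schemes (cf.\ \cite{MM}).

\emph{Types $B_4$ and $F_4$.} For $f\in V$, consider
$$\bar f=\frac{f(x+my_1,y_1)-f(x+my_2,y_2)}{y_1-y_2}$$
as a function of $x$, $m$, $s=y_1+y_2$ and $t=-y_1y_2$. These coordinates have weights $u,\ u-v,\ v,\ 2v$. The equation $\bar f=0$ defines the double point scheme in $\Hilb^2(\C^2)$, and $d\bar f_3(0)=0$.

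Outside codimension three in $V$, the set $\bar f_1=\bar f_2=0$ is a smooth surface with $k_1=2u+4v-w_1-w_2$. The restriction $h$ of $\bar f_3$ to it has $L=w_3-v$, so $L-k_1=\chi$. For a fold, $h$ is the function of \S3.3. On folds, therefore, $\Theta_3=\chi(6\chi-L)$ represents $B_4$, and $2\chi$ is the weight of the Hessian of $h$.

Let $\Delta$ be the determinant with rows $(f_{k,11},2f_{k,02},f_{k,10})$ for $k=1,2$, and $(f_{3,21},2f_{3,12},2f_{3,20})$. Its weight is $c_1'-3c_1$. On the diagonal, $\bar f$ becomes $f_y+mf_x$. The first two rows are the linear parts of its first two components, and $x$ times the third row is the quadratic part of the third. So on folds $\Delta=0$ means $h_{xx}(0)=0$. Hence $\Delta$ and the Hessian cut out $F_4$ with multiplicity two.

It remains to exclude components of codimension $\le2$ consisting of non-folds. For a non-fold $(x,p,q)$, the Hessian vanishes exactly when $p_{03}q_{12}=2p_{11}q_{04}$. The only candidates are this irreducible locus and the corank two locus. They contain
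$$(x,\ xy+y^3,\ 2xy^2+y^4+y^5)\quad\text{and}\quad(y^2,\ xy,\ x^2+xy^2).$$
For these germs $h=t^2-s^3+\cdots$ and $h=mt$, of types $A_2$ and $A_1$, and $\Delta\ne0$. So neither candidate occurs, and the formulae for $B_4$ and $F_4$ follow.

\emph{The restriction of $H_4$ to $W$.} Let $z_j$ be the complete symmetric polynomials in $y_1,y_2,y_3$, with $z_j=0$ for $j<0$. The triple point scheme of $(x,p,q)\in W_3$ is given by
$$\textstyle\sum p_{ij}x^iz_{j-1}=\sum p_{ij}x^iz_{j-2}=0$$
and the same two equations for $q$. These define a germ $(\C^4,0)\to(\C^4,0)$ in $x,z_1,z_2,z_3$. Let $T$ be its multiplicity. The pullback $d_1^2+d_2$ of $Tp(A_2)$ is supported on $T\ge3$.

Off the hypersurface $P^{(3)}$, the germs belong to the series $H_k$, and $T=k-1$. For $(x,y^3,xy+\alpha y^5+\beta y^8+y^{11})$ the equations reduce to $\alpha z_3+\beta z_3^2+z_3^3=0$. So $H_4$ occurs with multiplicity one.

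On $P^{(3)}$ we may assume $q_{11}=q_{03}=0$. The Jacobian determinant of the four equations at $0$ is then $\pm p_{03}q_{04}(p_{11}q_{04}-p_{03}q_{12})$. The last two factors contribute no component, because $T=2$ for
$$(x,xy+y^3,xy^2+y^7)\quad\text{and}\quad(x,xy+y^3,xy^2+y^4+y^5).$$
The first factor defines $W_4$, of class $\omega_3$. A transverse slice at a general point of $W_4$ is $(x,\ xy+y^6+\alpha y^3+\cdots,\ y^4+\beta y^3+\cdots)$, where the dots have higher degree for $\deg x=5$, $\deg y=1$. Use the identity $z_4=z_1^4-3z_1^2z_2+2z_1z_3+z_2^2$. To leading order, the equations reduce to
$$\alpha z_1+3\beta^2z_1^2+3\beta z_1^3+z_1^4=0.$$
So $W_4$ occurs with multiplicity two, and $Tp_\A(H_4)|_W=\omega_1\omega_2(d_1^2+d_2-2\omega_3)$.

\emph{The multiple of $e$ for $S_4$, $C_4$ and $H_4$.} If $\omega_1$ divides $P$, then five of the six terms of $\tilde P$ vanish for $w_1=u$, and $\tilde P|_W=P$. Also $e(1,1;2,2,2)=1$. So it suffices to show that $f_0=(x^2,xy,y^2)$ lies in none of the three closures.

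The ideal of $2\times2$ minors of $df$ has colength $3$ for $f_0$, but $5$ for $S_4$ and $4$ for $C_4$. For $H_4$, view the triple point scheme as the zero scheme of $f$ in the bundle $F\otimes((\mathcal O/I)/\C)$ on $\Hilb^3(\C^2)$. The only zero of $f_0$ on $Z_3$ is $I=(x,y)^2$. It is simple, because the components of $f_0$ form a basis of the quadrics. Since $T=3$ for $H_4$, semicontinuity finishes the proof. \qed

\section{Counting singular projections}

Let $X\subset\Proj^3$ be a surface of degree $d$ with ordinary singularities, generic in the sense of \cite{SO}. Suppose it has $C$ crosscaps, $T$ triple points and a double curve of degree $\epsilon_0$. In the family of projections along lines constructed in \cite[\S3.2]{SO}, the gulls class counts cusps of Gauss and $Tp(I_{2,2})$ counts crosscaps. Remark \ref{corr} therefore lowers the count given there by $2C$.

\begin{cor}
The number of cusps of Gauss on $X$ is
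$$2d(d-2)(11d-24)-27C+66T+\epsilon_0(184-66d).$$
\end{cor}

\begin{rem}
Formulae of this kind go back to Salmon, Cayley and Zeuthen, and this one gives an independent check of the correction. On the normalization of $X$, let $K$ be the canonical class and $H$ the hyperplane class. The parabolic and flecnodal curves have classes $4K+8H$ and $11K+20H$. By the local description recalled in \cite[\S3.1]{SO}, they meet with multiplicity $2$ at a cusp of Gauss and $4+4+1+1=10$ at a crosscap. The number $\frac12\big((4K+8H)(11K+20H)-10C\big)$ agrees with the corollary.
\end{rem}

\end{document}
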